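# Complete centroaffine extremal hypersurfaces: prescribed values at infinity and the last case of the Bernstein conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All hypersurfaces are smooth, connected and locally strongly convex, of dimension $n\ge2$. A centroaffine hypersurface $x:M\to\mathbb R^{n+1}$ has an induced connection $\nabla^c$ and a Riemannian metric $h$, defined by
$$D_Xx_*Y=x_*\nabla^c_XY+\tau h(X,Y)\,x .$$
It is *hyperbolic* if $\tau=1$ and *elliptic* if $\tau=-1$. Put
$$w=e^{\psi}=\frac{|\det(x,\partial_1x,\dots,\partial_nx)|}{\sqrt{\det h_{ij}}}.$$
The Tchebychev field is $T=\frac1n\operatorname{grad}_h\psi$. It vanishes identically exactly for affine spheres centred at $0$. The hypersurface is *extremal*, that is, critical for the volume of $h$, if $\Delta_h\psi=0$ [W]. It is *centroaffine complete* if $h$ is complete.

Similarly, the graph of a convex function $f$ is *Calabi extremal* if $\psi=-\frac12\log\det D^2f$ is harmonic for the Calabi metric $h=D^2f$.

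### Previous results

Li, Li and Simon [LLS] posed five Bernstein problems. Problems I, II and IV ask whether complete extremal hypersurfaces, or entire hyperbolic extremal graphs, can have nonparallel $T$ or nonconstant $|T|$. Problem V asks for complete elliptic examples other than ellipsoids. They also conjectured that a complete hyperbolic extremal hypersurface with $\mathrm{Ric}\ge0$ is linearly equivalent to
$$x_1^{\alpha_1}\cdots x_{n+1}^{\alpha_{n+1}}=1,\qquad \alpha_i>0. \tag{1}$$

Following work of Lei, Xu and Zhao on Problems III and V, Sun, Xing and Xu [SXX] answered all five problems with explicit examples:

- one surface and one one-parameter family of surfaces in $\mathbb R^3$, all hyperbolic and complete in both senses (their Theorem 1.3);
- a complete flat Calabi extremal surface $S$, and an elliptic hypersurface built from it that is centroaffine complete but not Euclidean complete (their Theorem 1.2).

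With further explicit examples, Xing, Sun and Xu [XSX] disproved the conjecture under Euclidean completeness for $n\ge2$, and under centroaffine completeness for $n\ge3$. They state that the case of centroaffine complete surfaces remains open. That case was known when $h$ is flat [LW] or $|T|$ is bounded [LLS].

### New results

Our first theorem replaces explicit examples by an existence theory for all cones and all dimensions.

Let $\mathcal C\subset\mathbb R^{n+1}$ be an open convex cone containing no line. By Cheng and Yau [CY1], a unique hyperbolic affine sphere $M_0$ with $w\equiv1$ is asymptotic to $\partial\mathcal C$. Let $g$ be its metric. Define:

- $\mathcal E(\mathcal C)$, the set of Euclidean complete hyperbolic extremal hypersurfaces asymptotic to $\partial\mathcal C$ with $\psi$ bounded, each identified radially with $M_0$;
- $\mathcal H(\mathcal C)$, the set of $g$-harmonic functions $\phi$ with $0<\inf\phi\le\sup\phi<\infty$.

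A *potential* is a continuous nonnegative superharmonic function whose subharmonic minorants are all $\le0$. A bounded potential tends to $0$ along almost every Brownian path. So the condition in (a) below says that $w=\phi$ at infinity.

**Theorem A.** *For every $n\ge2$ and every $\mathcal C$ the following hold.*

*(a) Each $M\in\mathcal E(\mathcal C)$ is a centroaffine complete entire graph. There is a unique $\phi=\mathcal B(M)\in\mathcal H(\mathcal C)$ such that $|w-\phi|$ is bounded by a $g$-potential. Moreover $\inf w=\inf\phi$ and $\sup w=\sup\phi$. If $\phi$ is nonconstant, so is $|T|$.*

*(b) The map $\mathcal B:\mathcal E(\mathcal C)\to\mathcal H(\mathcal C)$ is onto.*

*(c) There is $\delta(n)>0$ such that $\phi$ has exactly one preimage if $\sup\phi\le(1+\delta)\inf\phi$.*

Write $\mathcal C$ as the cone over $\{1\}\times\Omega$, with $\Omega\subset\mathbb R^n$ bounded and convex.

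**Corollary.** *(i) $\mathcal E(\mathcal C)$ consists of affine spheres if and only if all bounded harmonic functions on $M_0$ are constant. This holds for polyhedral cones. For $n=2$ it holds exactly when $M_0$ is conformal to $\mathbb C$.*

*(ii) Let $\Gamma\subset\partial\Omega$ be a relatively open $C^2$ piece with positive Gauss curvature. For every positive $\chi\in C(\partial\Omega)$ there is $M\in\mathcal E(\mathcal C)$ such that $w(y)\to\chi(y_*)$ as $y\to y_*$, for all $y_*\in\Gamma$.*

Thus, in every dimension, each cone with $\Gamma\neq\emptyset$ carries a family of solutions to Problems I, II and IV with an arbitrary function as parameter. All of them are entire graphs and are complete in both senses. This applies to the round cone and to the cones of the surfaces in [SXX, Theorem 1.3]. Those surfaces themselves have unbounded $\psi$, so they are different from ours. We do not claim uniqueness for data of large oscillation.

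The second theorem settles the remaining case of the Li–Li–Simon conjecture and characterizes $S$.

**Theorem B.** *(a) A centroaffine complete hyperbolic extremal surface with nonnegative Gauss curvature is linearly equivalent to a surface (1).*

*(b) A Calabi extremal surface whose Calabi metric is complete with nonnegative curvature is flat. Up to affine maps preserving the vertical direction, it is $S$ or the graph of*
$$x_1^2+x_2^2,\qquad x_2^2-\log x_1,\qquad\text{or}\qquad -\log x_1-c\log x_2\quad(c>0).$$

The third shows that Problem V has a negative answer under Euclidean completeness.

**Theorem C.** *A Euclidean complete elliptic extremal hypersurface is an ellipsoid centred at $0$.*

Sections 3–7 prove Theorem A and the Corollary. Section 8 proves Theorem B and uses only Section 2.

## 2. Structure equations and proof of Theorem C

Let $K$ be $\nabla^c$ minus the Levi-Civita connection of $h$. The cubic form $h(K_XY,Z)$ and its covariant derivative are totally symmetric, and $\operatorname{tr}K_X=d\psi(X)$. The Gauss equation gives
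$$\mathrm{Ric}(X,X)=-(n-1)\tau|X|^2+|K_X|^2-d\psi(K_XX). \tag{2}$$
The same facts hold for Calabi graphs, with $\tau=0$ [SXX, §2].

For a centroaffine hypersurface put
$$Lf=\operatorname{tr}_h\operatorname{Hess}^{\nabla^c}f=\Delta_hf-\langle d\psi,df\rangle_h .$$
This operator is symmetric for the measure $w^{-1}dV_h$, and
$$Lx=\tau nx,\qquad Lw=w\,\Delta_h\psi .$$
Hence $M$ is extremal if and only if $Lw=0$.

**Proof of Theorem C.** By the Sacksteder–van Heijenoort theorem, $M$ bounds a closed convex set containing no line. So some linear function $\ell$ is proper and bounded below on $M$. For $t>0$, the function $w+t\ell$ attains its minimum. At a minimum point,
$$0\le L(w+t\ell)=-nt\ell ,$$
so the point lies in the compact set $\{\ell\le0\}$. Letting $t\to0$ shows that $w$ attains its infimum. By the strong maximum principle $w$ is constant. Thus $M$ is a Euclidean complete elliptic affine sphere centred at $0$, and hence an ellipsoid [CY2]. ∎

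## 3. Uniform estimates

Euclidean complete hyperbolic hypersurfaces asymptotic to $\partial\mathcal C$ are the radial graphs
$$x=-\frac{(1,y)}{u(y)},\qquad u\in C(\overline\Omega)\cap C^\infty(\Omega),\quad D^2u>0,\quad u|_{\partial\Omega}=0 .$$
Direct computation gives
$$h=-\frac{D^2u}{u},\qquad \det D^2u=w^{-2}(-u)^{-n-2},\qquad Lf=nf-u^{ij}(uf)_{ij}. \tag{3}$$
Let $u_0$ describe $M_0$, and write $u=e^{-v}u_0$.

In Sections 3–7, unmarked norms, distances, $\nabla$ and $\Delta$ refer to $g$, and $\|\cdot\|$ is the supremum norm. Fix $0<a\le b$. Constants $c,C>0$ depend only on $n,a,b$ unless indicated otherwise.

**Lemma 1.** *For continuous $w:\Omega\to[a,b]$, the Monge–Ampère equation in (3) has a unique negative convex Alexandrov solution vanishing on $\partial\Omega$. Solutions for two such functions satisfy $(n+1)\|v_1-v_2\|\le\|\psi_1-\psi_2\|$.*

*Proof.* The right side increases with $u$, so the comparison principle holds. Replacing $u$ by $e^{-t}u$ replaces $\psi$ by $\psi+(n+1)t$. This gives the inequality and uniqueness.

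For existence, solve $\det D^2u_s=w^{-2}(s-u_s)^{-n-2}$ with zero boundary values, for $s>0$. The right side is bounded, so Alexandrov's existence and stability theorems [Fi] and Schauder's fixed point theorem apply. With $t=\|\psi\|/(n+1)$, comparison gives
$$e^tu_0\le u_s\le e^{-t}u_0+s .$$
Let $s\to0$ along a subsequence. ∎

The next lemma combines Benzécri's normalization, used as in [BH], with the regularity scheme of Trudinger and Wang [TW].

**Lemma 2.** *The metric $g$ is complete with bounded geometry. The tensor $K^0$ of $M_0$ and all its derivatives are bounded. There is $\alpha=\alpha(n,a,b)\in(0,1)$ such that the following hold when $a\le w\le b$.*

*(i) If $u,f\in C^2$ and $|f|+|Lf|\le N$, then $|f(p)-f(p')|\le CN\,d(p,p')^\alpha$.*

*(ii) If $w$ is $\alpha$-Hölder for $g$, then $u\in C^{2,\alpha}_{\rm loc}$, and $L$ is uniformly elliptic with uniformly $C^\alpha$ coefficients. These bounds also depend on the Hölder constant.*

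*(iii) Suppose that $u,w\in C^2$ and*
$$Lw=0\qquad\text{or}\qquad Lw=\epsilon(w-\phi), \tag{4}$$
*where $0<\epsilon\le1$, $\Delta\phi=0$ and $a\le\phi\le b$. Then $cg\le h\le Cg$, and $|\nabla^jv|+|\nabla^jw|\le C_j$ for all $j$.*

*Proof.* Fix a point $p$. By Benzécri's theorem [Bz], a unimodular linear change of coordinates puts $p$ at $y=0$, with $\Omega$ between the Euclidean balls of radii $1$ and $R(n)$ about $0$. Such a change preserves $v,w,h$ and $L$.

Compare $u$ with the explicit solutions on these two balls. This gives $-u\le C$ on $\Omega$ and $-u\ge2c$ for $|y|\le\frac12$. On the convex set $\{u<-c\}$, therefore, $\det D^2u$ lies between positive constants. We use two interior results for such functions.

- By Caffarelli [Ca, Fi], $u$ has a uniform modulus of strict convexity. If $\det D^2u$ is $C^\alpha$, then $u$ has a $C^{2,\alpha}$ estimate.
- By Caffarelli and Gutiérrez [CG, Le], a bounded function $W$ with $u^{ij}W_{ij}$ bounded has a uniform Hölder estimate.

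For $w\equiv1$, the first result and Schauder theory show that $g$ is uniformly Euclidean on a ball of fixed size, with all derivatives bounded. Since $p$ is arbitrary, the assertions about $M_0$ follow.

The first result also gives (ii). The second, applied to $W=uf$ using (3), gives (i). For (iii), apply (i) to $w$, then apply (ii), and then apply Schauder estimates alternately to (4) and (3). ∎

### Resolvents

For $L$ as in (ii) and bounded locally Hölder $f$, let $R_\epsilon f$ be the bounded solution $F$ of $(\epsilon-L)F=f$. It exists by exhaustion and is unique by Omori's maximum principle. The operator $R_\epsilon$ preserves positivity, and $\epsilon R_\epsilon1=1$. If $F$ and $LF$ are bounded, then
$$R_\epsilon LF=\epsilon R_\epsilon F-F,\qquad\text{so}\qquad |R_\epsilon LF|\le2\|F\|. \tag{5}$$
We write $R^0_\epsilon$ for the resolvent of $\Delta$, which is the case $w\equiv1$.

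Put $A_rf(p)=\int_{B_r(p)}f\,dV_g$. In case (iii), for $f\ge0$ and $\epsilon\le1$,
$$R_\epsilon A_rf\le C_r\,R_\epsilon f. \tag{6}$$
To see this, note that the kernel $G_\epsilon(p,\cdot)$ of $R_\epsilon$ with respect to $w^{-1}dV_h$ is a positive supersolution of $L-\epsilon$. Apply the weak Harnack inequality [GT, Theorem 8.18] to its truncations along chains of small balls. This gives
$$\int_{B_r(p')}G_\epsilon(p,\cdot)\,dV_g\le C_r\,G_\epsilon(p,p').$$
The two measures are comparable, so Fubini's theorem gives (6).

**Lemma 3.** *For $\epsilon$ and $\phi$ as in (4), the system (3), $Lw=\epsilon(w-\phi)$, $u|_{\partial\Omega}=0$ has a smooth solution with $a\le w\le b$.*

*Proof.* Consider the functions $w:\Omega\to[a,b]$ with $|w(p)-w(p')|\le N\,d(p,p')^\alpha$. They form a convex set that is compact for locally uniform convergence. Given such a $w$, find $u$ by Lemma 1 and put $\tilde w=\epsilon R_\epsilon\phi$.

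Then $a\le\tilde w\le b$ and $|L\tilde w|\le b$. By Lemma 2(i), the Hölder constant of $\tilde w$ is bounded independently of $N$. So for large $N$ the map $w\mapsto\tilde w$ preserves the set. It is continuous, by the interior estimates and the uniqueness of $u$ and $\tilde w$. The Schauder–Tychonoff theorem gives a fixed point, which is smooth by Lemma 2(iii). ∎

The main difficulty is to show that the values at infinity survive as $\epsilon\to0$. The next two sections do this.

## 4. An energy estimate

Put $[f]=(|\nabla f|^2+|\nabla^2f|^2)^{1/2}$. For a solution of (4), let
$$q=[v]^2+[w]^2 .$$
Differentiating $x=e^vx_0$ twice, where $x_0$ parametrizes $M_0$, gives
$$h=g+\nabla^2v-dv(K^0)-dv\otimes dv,\qquad \log\det\nolimits_gh=2(n+1)v-2\psi, \tag{7}$$
$$Lf=h^{ij}\big(\nabla_i\nabla_jf-(K^0)^k_{ij}f_k-2v_if_j\big).$$
Since $K^0$ is trace-free and $h^{ij}=g^{ij}+O([v])$, we have
$$|Lf-\Delta f|\le C[v][f]. \tag{8}$$
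The weighted Bochner formula and Lemma 2 give
$$\tfrac12L|df|_h^2\ge c|\nabla^2f|^2-C|\nabla f|^2+\langle dLf,df\rangle_h. \tag{9}$$

**Proposition 4.** *We have $R_\epsilon q\le C$. If $Lw=0$, this holds for every $\epsilon\in(0,1]$.*

*Proof.* **Step 1: the terms in $w$.** Both $Lw$ and its gradient are $O(\epsilon)$. Hence
$$Lw^2\ge c|\nabla w|^2-C\epsilon,\qquad L|dw|_h^2\ge c|\nabla^2w|^2-C|\nabla w|^2-C\epsilon .$$
By (5), $R_\epsilon[w]^2\le C$.

**Step 2: a Bochner inequality for $v$.** Differentiate the second equation in (7). Since $K^0$ and $\nabla K^0$ are trace-free,
$$h^{ij}\nabla_k\nabla_i\nabla_jv=2(n+1)v_k-2\psi_k+O([v]^2).$$
Commute derivatives and use $\mathrm{Ric}_g\ge-(n-1)g$, which follows from (2). We obtain
$$\begin{aligned}\tfrac12L|\nabla v|^2&=|\nabla^2v|^2+\mathrm{Ric}_g(\nabla v,\nabla v)+2(n+1)|\nabla v|^2-2\langle\nabla\psi,\nabla v\rangle+O([v]^3)\\&\ge[v]^2-|\nabla\psi|^2-C_1[v]^3.\end{aligned}\tag{10}$$

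**Step 3: where $[v]$ can be large.** We claim that there are $r,\theta>0$, depending only on $n,a,b$, such that
$$A_r|\nabla w|^2(p)\le\theta\quad\Longrightarrow\quad[v](p)\le\frac1{2C_1}.$$
By bounded geometry there is a smooth $\varrho$ with $|\varrho-d(p,\cdot)|\le1$ and $[\varrho]\le C$. For small $t>0$, the function $v-t\varrho$ attains its maximum at a point $p'$ with $d(p,p')\le C_2/t$. At $p'$ we have $\nabla v=t\nabla\varrho$ and $\nabla^2v\le t\nabla^2\varrho$. So (7) gives $h\le(1+Ct)g$ there, and
$$(n+1)v(p')\le\psi(p')+Ct .$$
Also $v\le v(p')+3t$ on $B_1(p)$.

Take $r=C_2/t+1$. Since $|\nabla^2w|\le C$, a sufficiently small $\theta=\theta(t)$ forces $|\psi-\psi(p)|\le t$ on $B_{r-1}(p)$. Then $(n+1)v\le\psi(p)+Ct$ on $B_1(p)$. The minimum of $v+t\varrho$ gives the corresponding lower bound. Thus $v$ oscillates by at most $Ct$ on $B_1(p)$. Interpolation with $|\nabla^3v|\le C$ gives $[v](p)\le Ct^{1/3}$. A small fixed $t$ proves the claim.

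**Step 4.** By (10), the claim, and $[v]\le C$, we have everywhere
$$L|\nabla v|^2\ge[v]^2-C|\nabla w|^2-CA_r|\nabla w|^2 .$$
Apply $R_\epsilon$ and use (5), (6) and Step 1. ∎

## 5. Comparing $L$ and $\Delta$ at infinity

Proposition 4 plays the role of the Carleson condition in the perturbation theory of Fefferman, Kenig and Pipher [FKP]. We have no boundary regularity, so we use a pointwise argument.

Let $(L_1,L_2)$ be $(\Delta,L)$ or $(L,\Delta)$. Let $h_1$ be the metric of $L_1$, and let $R^{(2)}_\epsilon$ be the resolvent of $L_2$.

**Lemma 5.** *Suppose $|\nabla^jf|\le C$ for $j=1,2,3$. Put $V=L_1f+|df|^2_{h_1}$, and suppose $\langle dV,df\rangle_{h_1}\ge-C(q+|\nabla f|^2)$. Then there is $F$ with*
$$|F-f|+[F]\le C,\qquad L_2F\le V+Cq .$$
*The constants do not depend on $\|f\|$.*

*Proof.* Put $s=|df|_{h_1}^2$. We have $L_1f=V-s$ and $|\langle ds,df\rangle_{h_1}|\le C|\nabla f|^2$. So (9) gives
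$$L_1s\ge c|\nabla^2f|^2-C|\nabla f|^2-Cq .$$
For a small fixed $\eta>0$, the function $F=f-\eta s$ therefore satisfies $L_1F\le V+Cq-c[f]^2$. The derivative bounds give $[F]\le C[f]$. By (8),
$$L_2F\le V+Cq-c[f]^2+C\sqrt q\,[f]\le V+Cq. \qquad∎$$

**Lemma 6.** *Suppose $R^{(2)}_\epsilon q\le C$. Let $L_1k=0$ with $a\le k\le b$. Let $H$ be the least $L_1$-harmonic majorant of $k^2$, so that $P=H-k^2$ is an $L_1$-potential. Then, for all $t>0$,*
$$|\epsilon R^{(2)}_\epsilon k-k|\le2t+C_tP,$$
*with $C_t$ independent of $\epsilon$.*

*Proof.* Fix $p$ and put $k_p=H-2k(p)k+k(p)^2$. This is a bounded $L_1$-harmonic function with
$$k_p\ge(k-k(p))^2,\qquad k_p(p)=P(p).$$
For $N>0$ let $f=\log(1+Nk_p)$. The Harnack and Schauder estimates bound the derivatives of $f$ independently of $N$ and $p$. Also $V=0$. Lemma 5 and (5) give
$$\epsilon R^{(2)}_\epsilon f(p)\le f(p)+C\le NP(p)+C .$$
On the other hand,
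$$|k-k(p)|\le t+\frac{b\,f}{\log(1+Nt^2)} .$$
Apply $\epsilon R_\epsilon^{(2)}$, evaluate at $p$, and choose $N$ so that $bC/\log(1+Nt^2)\le t$. ∎

## 6. Proof of Theorem A

### Part (b)

Let $\phi\in\mathcal H(\mathcal C)$, $a=\inf\phi$ and $b=\sup\phi$. Let $(u_\epsilon,w_\epsilon)$ be given by Lemma 3, so that $w_\epsilon=\epsilon R_\epsilon\phi$. Proposition 4 and Lemma 6, with $L_1=\Delta$ and $k=\phi$, give
$$|w_\epsilon-\phi|\le\widetilde P:=\inf_{t>0}(2t+C_tP). \tag{11}$$
The right side does not depend on $\epsilon$. It is a continuous concave nondecreasing function of $P$, so it is superharmonic. If $s\le\widetilde P$ is subharmonic, then $s-2t\le C_tP$, so $s\le2t$ for all $t>0$. Thus $\widetilde P$ is a potential.

By Lemma 2, a subsequence converges smoothly on compact sets as $\epsilon\to0$. The limit has $v$ bounded, $h\ge cg$, $Lw=0$ and $|w-\phi|\le\widetilde P$. It is the required hypersurface.

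### Part (a)

Let $M\in\mathcal E(\mathcal C)$, $a=\inf w$ and $b=\sup w$. By Lemma 2, $h\ge cg$ is complete. The convex region bounded by $M$ has recession cone $\overline{\mathcal C}$. So each line with a fixed direction in $\mathcal C$ crosses $M$ exactly once, transversally, and $M$ is an entire graph.

We first transfer Proposition 4 from $L$ to $\Delta$. Using constant sub- and supersolutions, solve
$$\Delta U=(q+\epsilon)U-\epsilon,\qquad \frac{\epsilon}{\epsilon+\|q\|}\le U\le1 .$$
Since $\epsilon\le CU$, the Harnack and Schauder estimates bound the derivatives of $f=\log U$ uniformly. With $L_1=\Delta$,
$$V=q+\epsilon(1-e^{-f})\le q+\epsilon f,\qquad \langle\nabla V,\nabla f\rangle\ge-|\nabla q||\nabla f|\ge-C\sqrt q\,|\nabla f| .$$
Lemma 5 gives $F$ with $|F-f|\le C$ and $(\epsilon-L)F\ge-Cq-C\epsilon$. By Proposition 4, $F\ge-C$, so $U\ge c$. Since $(\epsilon-\Delta)(1-U)=qU$, we get $R^0_\epsilon q\le C$.

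Let $G$ be the increasing limit of $R^0_\epsilon$, as $\epsilon\to0$, on nonnegative functions. We have proved
$$Gq\le C. \tag{12}$$
The Green potential $Gq$ is a $g$-potential.

By (8), $|\Delta w|\le Cq$. The functions $\phi_\epsilon=\epsilon R_\epsilon^0w=w+R^0_\epsilon\Delta w$ therefore satisfy
$$a\le\phi_\epsilon\le b,\qquad|\phi_\epsilon-w|\le C\,Gq,\qquad\Delta\phi_\epsilon=\epsilon(\phi_\epsilon-w).$$
A subsequence converges to a harmonic $\phi$ with $a\le\phi\le b$ and $|\phi-w|\le C\,Gq$. It is unique because a sum of two potentials is a potential.

By (12), Lemma 6 also applies with $L_1=L$ and $k=w$. In the limit it gives $|\phi-w|\le2t+C_tP$ for an $L$-potential $P$. The $L$-harmonic function $w-\sup\phi-2t$ lies below $C_tP$, so it is $\le0$. Hence $\sup w=\sup\phi$. The infima agree in the same way.

If $|T|$ were a nonzero constant, $\psi$ would grow linearly along its complete gradient lines, which is impossible. So constant $|T|$ forces $w$, and hence $\phi$, to be constant.

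### Part (c)

After a dilation, part (a) reduces us to solutions with $1\le w\le1+\delta\le2$. Constants now depend only on $n$. Lemmas 1 and 2 and interpolation give $|\nabla^jv|\le C_j\sqrt\delta$.

Take any two such solutions, not yet assumed to have the same $\phi$. Put
$$z=v_1-v_2,\qquad \sigma=\psi_1-\psi_2,\qquad[f]_4=\sum_{j=1}^4|\nabla^jf| .$$
By (7), $\Delta_h\psi=0$ is a fourth order elliptic equation involving only derivatives of $v$. Integrate its linearization along the segment from $v_2$ to $v_1$. For small $\delta$, this shows that $z$ solves a uniformly elliptic linear equation with uniformly smooth coefficients and no zeroth order term. Interior estimates, Poincaré's inequality and Lemma 1 give
$$[z]_4^2\le CA_1|\nabla z|^2,\qquad[z]_4\le C\|\sigma\|. \tag{13}$$
This also applies to the pairs $(v_i,0)$. By (6) and (12), $G[v_i]_4^2\le C$. Hence $X=\|G[z]_4^2\|^{1/2}$ is finite.

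By (7), $\psi-(n+1)v+\frac12\Delta v$ vanishes to second order as a function of the derivatives of $v$. So does $(\Delta-\Delta_h)\psi$, which equals $\Delta\psi$ for a solution. Taking differences,
$$|\nabla\Delta z-2(n+1)\nabla z+2\nabla\sigma|\le C\sqrt\delta\,[z]_4,\qquad|\Delta\sigma|\le C([v_1]_4+[v_2]_4)[z]_4. \tag{14}$$
The identity $\Delta\sigma^2=2|\nabla\sigma|^2+2\sigma\Delta\sigma$, together with (5) and Cauchy–Schwarz, gives
$$G|\nabla\sigma|^2\le\|\sigma\|^2+C\|\sigma\|X .$$
Bochner's formula, $\mathrm{Ric}_g\ge-(n-1)g$ and (14) give
$$\tfrac12\Delta|\nabla z|^2\ge|\nabla z|^2-|\nabla\sigma|^2-C\sqrt\delta\,[z]_4^2 .$$
Using (5), (6) and (13), we conclude that
$$X^2\le C\big(\|\sigma\|^2+\|\sigma\|X+\sqrt\delta X^2\big).$$
Thus $X\le C\|\sigma\|$ for small $\delta$. For the pairs $(v_i,0)$ this says $G[v_i]_4^2\le C\delta^2$.

Now suppose the two solutions have the same $\phi$. Then $|\sigma|\le|w_1-w_2|$ is bounded by a potential, so $|\sigma|\le G|\Delta\sigma|$. By (14),
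$$\|\sigma\|\le C\delta X\le C\delta\|\sigma\| .$$
For small $\delta$ we get $\sigma=0$, and Lemma 1 gives $v_1=v_2$. ∎

## 7. Proof of the Corollary

**(i)** The equivalence follows from Theorem A(a) and (b). For $n=2$, apply uniformization.

The metric $g$ is bi-Lipschitz to the Hilbert metric of $\Omega$ [BH, Proposition 3.4]. For a polytope, the Hilbert metric is bi-Lipschitz to Euclidean space [Be]. Moser's Harnack inequality then shows that bounded harmonic functions are constant.

**(ii)** We construct a barrier for $\Delta$ at $y_*\in\Gamma$. Let $\ell=-1/u_0$, a linear coordinate on $M_0$. Let $d$ be the Euclidean distance to $\partial\Omega$. Then $\Delta\ell=n\ell$. By convexity $\ell^{-1}\ge cd$, where constants may now depend on $\Omega$ and $y_*$.

Given $y_j\to y_*$, move the boundary point nearest to $y_j$ to the origin. Dilate by $d(y_j)^{-1}$ in the normal direction and by $d(y_j)^{-1/2}$ tangentially. The domains converge to the inside of a paraboloid, and $y_j$ converges to an interior point. Hence the cones converge to a round cone.

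By comparison and interior estimates, their affine spheres converge smoothly on compact sets to a hyperboloid (see also [BH]). On it, $\log\ell$ is a Busemann function. Therefore, as $y\to y_*$,
$$|\nabla\log\ell|\to1,\qquad|\nabla y^i|=O(d^{1/2}).$$

Let $l$ be an affine function of $y$ that vanishes at $y_*$ and is positive on $\overline\Omega\setminus\{y_*\}$. Since $l\ell$ is a linear function on $M_0$, near $y_*$ we have
$$\Delta l=-2\langle\nabla l,\nabla\log\ell\rangle=O(d^{1/2}),$$
$$\Delta\ell^{-1/4}=\tfrac14\ell^{-1/4}\big(\tfrac54|\nabla\log\ell|^2-n\big)\le-cd^{1/4}.$$
Thus $l+\ell^{-1/4}$ is a local barrier at $y_*$.

Extend $\chi$ to a positive continuous function on $\overline\Omega$. Solve the Dirichlet problems for $\Delta$ with these data on an exhaustion of $\Omega$. A subsequential limit $\phi\in\mathcal H(\mathcal C)$ tends to $\chi$ at each point of $\Gamma$, by the barrier.

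The least harmonic majorant of $\phi^2$ is obtained in the same way from the data $\phi^2$, so it tends to $\chi^2$ on $\Gamma$. Hence $P\to0$ on $\Gamma$, and (11) gives the assertion. ∎

## 8. Proof of Theorem B

We treat $\tau=1$ and the Calabi case $\tau=0$ together. Let $\kappa\ge0$ be the Gauss curvature. Pass to the universal cover. It is noncompact: if $\tau=1$, this follows from $Lx=2x$ and the maximum principle; if $\tau=0$, the surface is locally a graph over a fixed plane.

We use the classical results of Cohn-Vossen and Huber [Hu] on complete metrics of nonnegative curvature. The cover is $\mathbb C$, with $h=\rho|dz|^2$ and $\rho=e^{2\omega}$, where
$$\omega(z)=\omega(0)-\int\log\Big|1-\frac z\xi\Big|\,dm(\xi),\qquad dm=\frac{\kappa\rho}{2\pi}\,dA,\qquad\gamma:=m(\mathbb C)\in[0,1]. \tag{15}$$
If $\gamma=0$, then $\rho$ is constant. If $\gamma>0$, then
$$R^{-2}\int_{R<|z|<2R}(1+\kappa)\rho\,dA\to0\qquad(R\to\infty). \tag{16}$$
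To prove (16), split off the part $m'$ of $m$ outside a large disc, of mass $\eta<\gamma$. For large $|z|$, Jensen's inequality gives
$$\rho(z)\le C|z|^{-2(\gamma-\eta)}\int\Big(1+\frac{|z|}{|z-\xi|}\Big)^{2\eta}\frac{dm'(\xi)}{\eta},$$
with the integral omitted if $\eta=0$. Since $\eta<1$, the integral has bounded mean on the annuli. Also $\kappa\rho$ is integrable. This proves (16).

### The equations

The function $\Phi=\psi_z$ is entire. Put $U=4h(K_{\partial_z}\partial_z,\partial_z)$. The trace identity gives $4h(K_{\partial_z}\partial_z,\partial_{\bar z})=\rho\Phi$. The Codazzi equation and (2) become
$$U_{\bar z}=\rho(\Phi'-2\omega_z\Phi),\qquad|U|^2=\rho^2|\Phi|^2+2(\kappa+\tau)\rho^3. \tag{17}$$

Suppose first that $\Phi\equiv0$. Then $U$ is entire and $|U|^{2/3}\le2(1+\kappa)\rho$. If $\gamma>0$, subharmonicity and (16) force $U\equiv0$. Then $\kappa=-\tau\le0$, contradicting $\gamma>0$. So $\gamma=0$ in this case.

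Now let $\Phi\not\equiv0$. Where $\Phi\neq0$, put $\lambda=U/(\rho\Phi)$. By (17),
$$|\lambda|^2=1+\frac{2(\kappa+\tau)\rho}{|\Phi|^2}\ge1,\qquad\bar\partial\log\lambda=\frac{\Phi'/\Phi-2\omega_z}{\lambda}-2\omega_{\bar z}. \tag{18}$$
Given $z_j\in\mathbb C$ and $r_j>0$, let $\lambda_j,\Phi_j,\omega_j$ be the compositions with $\zeta\mapsto z_j+r_j\zeta$. They satisfy the same differential equation.

**Lemma 7.** *Suppose that on a domain $D$:*

- *$\Phi_j'/\Phi_j\to\alpha$ locally uniformly;*
- *$\partial\omega_j\to\beta$ in $L^{3/2}_{\rm loc}$;*
- *$|\lambda_j|^2\to1$ in $L^1_{\rm loc}$;*

*where $\alpha,\beta$ are holomorphic. Then a subsequence of $\lambda_j$ converges almost everywhere to a smooth function $\lambda_\infty$ with*
$$|\lambda_\infty|=1,\qquad\bar\partial\lambda_\infty+2\bar\beta\lambda_\infty=\alpha-2\beta .$$
*Along it, $d\log\lambda_j\to d\log\lambda_\infty$ weakly in $L^{3/2}_{\rm loc}$.*

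*Proof.* On a disc compactly contained in $D$, choose branches $F_j=\log\lambda_j$. Then $\operatorname{Re}F_j\to0$ in $L^1$. By (18) and $|\lambda_j|\ge1$, the functions $\bar\partial F_j$ are bounded in $L^{3/2}$.

Write $F_j$ as the Cauchy transform of $\bar\partial F_j$ plus a holomorphic function. The first term is bounded in $W^{1,3/2}$. The second has real part bounded in $L^1$, so it is locally bounded after a change of branch. A subsequence of $F_j$ therefore converges weakly in $W^{1,3/2}_{\rm loc}$, and almost everywhere, to a purely imaginary function $F$.

Since $|1/\lambda_j|\le1$, we may pass to the limit in (18). This gives the equation for $\lambda_\infty=e^F$, and ellipticity gives smoothness. A diagonal argument covers $D$. ∎

We also use the following fact.

$(*)$ *No bounded smooth function on $\mathbb C$ has $\bar\partial$ equal to a nonzero constant.*

Indeed, by Stokes' theorem, the integral of its $\bar\partial$ over a disc of radius $R$ is $O(R)$.

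### Step 1: $\Phi$ is a polynomial

Suppose $\Phi$ is transcendental. Wiman–Valiron theory [Ha] gives maximum modulus points $z_j\to\infty$ and central indices $N_j\to\infty$ such that
$$N_j\le(\log|\Phi(z_j)|)^2,\qquad\frac{\Phi(z_j(1+\zeta/N_j))}{\Phi(z_j)}\to e^\zeta\quad\text{locally uniformly on }\mathbb C.$$
Take $r_j=|z_j|/N_j$. Along a subsequence, $\Phi_j'/\Phi_j$ tends to a constant $\alpha$ with $|\alpha|=1$.

By (15), $\partial\omega_j=-\frac12\int(\zeta-\xi)^{-1}dm_j(\xi)$, where $m_j$ is the rescaled measure. All the mass of $m_j$ escapes to infinity, so $\partial\omega_j\to0$ in $L^{3/2}_{\rm loc}$.

By (16), or by constancy of $\rho$ when $\gamma=0$, on each fixed disc we have
$$\int(|\lambda_j|^2-1)\,dA\le\frac{C|z_j|^2}{r_j^2|\Phi(z_j)|^2}=\frac{CN_j^2}{|\Phi(z_j)|^2}\to0 .$$
Lemma 7 gives $|\lambda_\infty|=1$ and $\bar\partial\lambda_\infty=\alpha$ on $\mathbb C$. This contradicts $(*)$.

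### Step 2: the metric is flat

Let $k=\deg\Phi$, and suppose $k+\gamma>0$. Take $z_j=0$, $r_j\to\infty$ and $D=\mathbb C\setminus\{0\}$. Then $m_j\to\gamma\delta_0$, so
$$\alpha=\frac k\zeta,\qquad\beta=-\frac{\gamma}{2\zeta}.$$
Also $|\lambda_j|^2\to1$ in $L^1_{\rm loc}(D)$. This follows from (16) if $\gamma>0$, and from $k\ge1$ if $\gamma=0$.

Apply Lemma 7, and write $\lambda_\infty=(\bar\zeta/\zeta)\Lambda$ and $\zeta=e^s$. Then
$$\Lambda_{\bar s}+(1-\gamma)\Lambda=k+\gamma,\qquad|\Lambda|=1\qquad(s\in\mathbb C).$$
By $(*)$, $\gamma\neq1$. Put $c_0=(k+\gamma)/(1-\gamma)>0$. The function $(\Lambda-c_0)e^{(1-\gamma)(\bar s-s)}$ is bounded and entire. Hence
$$\Lambda=c_0+c_1e^{2i(1-\gamma)\operatorname{Im}s}$$
for a constant $c_1$. The condition $|\Lambda|=1$ forces $c_1=0$ and $c_0=1$. Therefore
$$k+2\gamma=1,\qquad\lambda_\infty=\bar\zeta/\zeta .$$

The winding number of $\lambda_j$ about the origin is the integral of $d\log\lambda_j/2\pi i$ over a circle, which we may average over radii in $[1,2]$. By the weak convergence in Lemma 7, $\lambda$ has winding number $-2$ on large circles. So $U$ has winding number $k-2\neq0$, and must vanish somewhere.

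By (17), $U$ has no zero if $\tau=1$ or $k=0$. Thus $k+\gamma>0$ is possible only when $\tau=0$, $k=1$ and $\gamma=0$. In every case $\gamma=0$, so $h$ is flat.

### Step 3: identification

A hyperbolic extremal surface with complete flat centroaffine metric is of the form (1), by Liu and Wang [LW]. This proves (a).

For (b), normalize $\rho=1$. If $\Phi=0$, then $U=0$ and the surface is a paraboloid. If $\Phi$ is a nonzero constant, then $|T|$ is a positive constant, and [SXX, Theorem 4.4] gives the two logarithmic types.

If $k=1$, a Euclidean motion of $z$ gives $\Phi=cz$ with $c>0$. Rescaling the graph function and $z$ gives $c=1$. By (17), $U=\bar z+B(z)$ with $B$ entire and $|U|=|z|$. Then $|B|\le2|z|$, so $B=B_1z$. The identity $|\bar z+B_1z|=|z|$ forces $B_1=0$.

The data $h=|dz|^2$, $\Phi=z$, $U=\bar z$ are those of $S$, with $z=u_1+iu_2$ in the parametrization of [SXX, Theorem 1.2]. The metric and the cubic form determine a Calabi surface up to affine equivalence. This proves (b). ∎
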